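\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Et}{\E_\theta}
\newcommand{\Es}{\E_*}
\newcommand{\Vt}{\mathrm{Var}_\theta}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}[1]{|||#1|||}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Estimation for partially observed Hawkes processes]{A short proof of the rates of estimation for a partially observed system of Hawkes processes}
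\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $N$ Hawkes processes that interact along a random graph of density $p$, of which only $K$ are observed. Liu bounded the error of two explicit estimators of $p$, one for the subcritical case and one for the supercritical case. We give a short, self-contained proof of both bounds. A single estimate relates the empirical variance of the observed counts to their empirical mean in both cases, and a single use of It\^o's formula replaces the study of fourth-order covariances. In the subcritical case the proof needs fewer moments of the kernel and removes one error term. For $p<1$ the estimators are unchanged. For $p=1$ we show that the original statements fail because of a truncation at zero, and we prove them with a positive part in its place.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

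\subsection{Motivation}
Hawkes processes \cite{H} describe events that trigger further events, such as spikes of neurons or messages in a network. For a fixed number $N$ of components, their statistical theory goes back to Ogata \cite{O}; see Hansen, Reynaud-Bouret and Rivoirard \cite{HRR} for the nonparametric setting.

When $N$ is large, one may ask only for the density $p$ of the interaction graph. Delattre and Fournier \cite{DF} estimated $p$ from the whole population, and Liu \cite{L} extended their bounds to a subsample. More recently, Liu, Xu and Zhang \cite{LXZ} proved a subcritical central limit theorem, building on the lemmas of \cite{L}. Chevallier, L\"ocherbach and Ost \cite{CLO} treated binary chains in discrete time by means of coalescing random walks.

\subsection{Model}
Individual $j$ influences individual $i$ when $\theta_{ij}=1$, which happens with probability $p$. Each individual acts spontaneously at rate $\mu$. An action of $j$ at time $s$ adds $N^{-1}\theta_{ij}\phi(t-s)$ to the rate of $i$ at each later time $t$. We see the actions of the individuals $1,\dots,K$. The number $N$ is known, while $p$, $\mu$, $\phi$ and the graph are not.

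\subsection{Main goals}
Our goal is a simpler proof of the two main theorems of \cite{L}. The proof in \cite{L}, like that in \cite{DF}, treats the two cases separately. It uses a list of covariances of products of martingales, a decoupling of time blocks, and a quantitative Perron--Frobenius theorem. We replace these tools by three observations.

\begin{itemize}
\item The centered adjacency matrix, divided by $N$, has operator norm $O(N^{-1/2})$. Two iterations of the equation of the model therefore express the empirical variance of the counts through their empirical mean. This works in both cases and requires no knowledge of how the counts grow (Theorem \ref{spatial}).
\item The spatial and temporal variances both reduce to sums of squares of martingale integrals whose integrands are nonnegative and have a bounded sum. One inequality controls all such sums (Lemma \ref{ito}).
\item The mean of the temporal estimator is, up to a small error, an integral against a window that equals $1$ near the origin. Its bias is then a tail bound (Section \ref{third}).
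\end{itemize}

Several ingredients are borrowed. The estimators, the vectors $\ell$ and $c$ below, and the heuristic that row sums of the adjacency matrix govern the spatial variance come from \cite{DF,L}, which also apply It\^o's formula to squared martingales. The martingale representation in Lemma \ref{linear} is a test-function form of the one in \cite{BDHM,DF}. The window is the flat-top window of Politis and Romano \cite{PR}; see \cite{LF} for its use with batch means. The bound on the operator norm is the usual net argument \cite{V}. From the literature on Hawkes processes, our proofs assume only that the system is well posed.

\section{Main results}

\subsection{Setting}
Let $p\in(0,1]$, $\mu>0$, and let $\phi:[0,\infty)\to[0,\infty)$ be locally integrable. Take independent Bernoulli$(p)$ variables $(\theta_{ij})_{i,j\le N}$ and, independently of them, independent Poisson measures $\pi^1,\dots,\pi^N$ on $[0,\infty)^2$ with Lebesgue intensity. The system is
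\begin{equation}\label{sys}
Z^i_t=\int_0^t\!\int_0^\infty\one_{\{z\le\lambda^i_s\}}\pi^i(ds,dz),\qquad
\lambda^i_t=\mu+\frac1N\sum_{j=1}^N\theta_{ij}\int_{[0,t)}\phi(t-s)\,dZ^j_s .
\end{equation}
It has a unique adapted c\`adl\`ag solution with $\E[Z^i_t]<\infty$ for all $i$ and $t$; see \cite[Theorem 6]{DFH} or \cite[Proposition 1]{DF}. We fix $1\le K\le N$, omit $N$ and $K$ from most of the notation, and put $\bar Z_t=K^{-1}\sum_{i\le K}Z^i_t$.

\subsection{Assumptions}
Let $\Lambda=\int_0^\infty\phi$. As in \cite{L}, the subcritical assumption is
\begin{equation}\tag{$H(q)$}
\Lambda p\in(0,1)\quad\text{and}\quad\int_0^\infty s^q\phi(s)\,ds<\infty,
\end{equation}
and the supercritical assumption is
\begin{equation}\tag{$A$}
\Lambda p\in(1,\infty]\quad\text{and}\quad\int_0^t|d\phi(s)|\ \text{has at most polynomial growth}.
\end{equation}
Under $(A)$, $\phi$ is bounded by a polynomial, so $\Lambda_\gamma:=\int_0^\infty e^{-\gamma s}\phi(s)ds$ is finite for every $\gamma>0$. We then define $\alpha_0>0$ by $p\Lambda_{\alpha_0}=1$.

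\subsection{The result in the subcritical case}
For $t\ge1$ and $\Delta>0$ with $t/(2\Delta)\in\mathbb N^*$, the three statistics $\cE_t$, $\cV_t$, $\cX_{\Delta,t}$ are defined by
\begin{gather*}
\cE_t=\frac{\bar Z_{2t}-\bar Z_t}{t},\qquad
\cV_t=\frac NK\sum_{i=1}^K\Big(\frac{Z^i_{2t}-Z^i_t}{t}-\cE_t\Big)^2-\frac Nt\cE_t,\\
\cZ_{\Delta,t}=\frac Nt\sum_{k=t/\Delta+1}^{2t/\Delta}\big(\bar Z_{k\Delta}-\bar Z_{(k-1)\Delta}-\Delta\cE_t\big)^2,\\
\cW_{\Delta,t}=2\cZ_{2\Delta,t}-\cZ_{\Delta,t},\qquad
\cX_{\Delta,t}=\cW_{\Delta,t}-\frac{N-K}{K}\cE_t .
\end{gather*}
Let $\Phi=(\Phi_1,\Phi_2,\Phi_3)$ be the function of $(u,v,w)$ given by
\[
\Phi_1=u\sqrt{\frac uw},\qquad
\Phi_2=\frac{v+(u-\Phi_1)^2}{u(u-\Phi_1)},\qquad
\Phi_3=\frac{1-\Phi_1/u}{\Phi_2}.
\]
Put $\Psi=\Phi$ on $D=\{u\ge0,\,v\ge0,\,w>0\}$ and $\Psi=0$ elsewhere. Where a denominator vanishes, $\Psi$ may be given any value.

\begin{theorem}\label{sub}
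Assume $(H(q))$ for some $q\ge3/2$, and $p<1$. There is a constant $C$, depending only on $p,\mu,\phi,q$, such that for all $\varepsilon\in(0,1)$, $1\le K\le N$, $t\ge1$ and $\Delta$ as above,
\begin{equation}\label{rate}
\PP\big(|\Psi(\cE_t,\cV_t,\cX_{\Delta,t})-(\mu,\Lambda,p)|\ge\varepsilon\big)
\le\frac C\varepsilon\Big(\frac1{\sqrt K}+\frac N{t\sqrt K}+\frac NK\sqrt{\frac\Delta t}+\frac N{K\Delta^q}\Big).
\end{equation}
In particular, if $q>3$ and $\Delta_t=t/(2\lfloor t^{1-4/(q+1)}\rfloor)$, then
\begin{equation}\label{rateL}
\PP\big(|\Psi(\cE_t,\cV_t,\cX_{\Delta_t,t})-(\mu,\Lambda,p)|\ge\varepsilon\big)
\le\frac C\varepsilon\Big(\frac1{\sqrt K}+\frac N{K\sqrt{t^{1-4/(q+1)}}}+\frac N{t\sqrt K}\Big).
\end{equation}
If $\cV_t$ is replaced by $\max(\cV_t,0)$, both bounds hold for every $p\in(0,1]$.
\end{theorem}

\begin{remark}
The bound \eqref{rateL} is that of \cite[Theorem 2.3]{L}, without the additional term $CNe^{-C'K}$ that appears there. Taking $\Delta$ of order $t^{1/(2q+1)}$ in \eqref{rate} improves the middle term of \eqref{rateL} to $(N/K)\,t^{-q/(2q+1)}$.
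\end{remark}

\subsection{The result in the supercritical case}
Here the statistics are
\[
\cU_t=\Big[\frac NK\sum_{i=1}^K\Big(\frac{Z^i_t-\bar Z_t}{\bar Z_t}\Big)^2-\frac N{\bar Z_t}\Big]\one_{\{\bar Z_t>0\}},
\qquad
\cP_t=\frac{\one_{\{\cU_t\ge0\}}}{1+\cU_t}.
\]

\begin{theorem}\label{super}
Assume $(A)$ and $p<1$. For every $\eta>0$ there is a constant $C_\eta$, depending only on $p,\mu,\phi,\eta$, such that for all $\varepsilon\in(0,1)$, $1\le K\le N$ and $t\ge0$,
\begin{equation}\label{rateS}
\PP(|\cP_t-p|\ge\varepsilon)\le\frac{C_\eta e^{4\eta t}}\varepsilon\Big(\frac N{\sqrt K\,e^{\alpha_0t}}+\frac1{\sqrt K}\Big).
\end{equation}
If $\cU_t$ is replaced by $\max(\cU_t,0)$, the bound holds for every $p\in(0,1]$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.7]{L}. In \cite{L}, both theorems are stated for $p=1$ as well, without the positive parts. In that form they are false at $p=1$, as we show in Section \ref{pone}.
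\end{remark}

\section{On the choice of the estimators}

This section is informal and is not used in the proofs. Let $Y_i$ count the actions of $i$ during a long interval $I$ of length $|I|$. All the individuals that influence $i$ supply nearly the same input, say $\xi/N$. Hence
\[
Y_i\simeq\mu|I|+\frac\xi N\sum_j\theta_{ij}+\text{Poisson-like noise}.
\]
The empirical mean of the $Y_i$ is thus $\bar Y\simeq\mu|I|+p\xi$, and their empirical variance is about $\xi^2p(1-p)/N+\bar Y$. Eliminating $\xi$ gives
\[
N(\text{empirical variance}-\bar Y)\simeq\frac{1-p}p(\bar Y-\mu|I|)^2 .
\]
In the supercritical case $\mu|I|$ is negligible, and this relation determines $p$. In the subcritical case one also needs $\mu$. It is recovered from $\cE_t\simeq\mu/(1-\Lambda p)$ and $\cX_{\Delta,t}\simeq\mu/(1-\Lambda p)^3$.

\section{Analysis of a random matrix}

\subsection{Some notation}
We write $|x|$ for the Euclidean norm, $\op{\cdot}$ for the associated operator norm, and $(e_j)$ for the canonical basis of $\R^N$. For $n\le N$, set $\one_n=e_1+\dots+e_n$ and $\bar x^n=n^{-1}\sum_{i\le n}x_i$. Define the matrices $A$ and $B$ by $A_{ij}=\theta_{ij}/N$ and $B_{ij}=(\theta_{ij}-p)/N$. Then
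\begin{equation}\label{AB}
Ax=p\bar x^N\one_N+Bx,\qquad A^\top x=p\bar x^N\one_N+B^\top x .
\end{equation}

We treat the two cases together through a parameter $\gamma$.
\begin{itemize}
\item Under $(H(q))$, set $\gamma=0$ and $\Lambda_0=\Lambda$.
\item Under $(A)$, fix $\eta\in(0,\alpha_0)$ and set $\gamma=\alpha_0+\eta$ and $\beta=\alpha_0-\eta$.
\end{itemize}
In both cases $p\Lambda_\gamma<1$ and $\Lambda_{\gamma/2}<\infty$. Choose $\kappa\in(0,p)$ such that $(p+\kappa)\Lambda_\gamma<1$ and, under $(A)$, such that $(p-\kappa)\Lambda_\beta>1$. Let
\[
\Omega_N=\big\{\text{all row and column sums of $A$ lie in }[p-\kappa,p+\kappa]\big\}\cap\big\{\op B\le4/\sqrt N\big\}.
\]
The subscript $\theta$ denotes conditioning on $(\theta_{ij})$, and $\Es[X]=\E[\one_{\Omega_N}X]$. \emph{All conditional estimates below are asserted on $\Omega_N$.} Constants $C$ may change from line to line and depend only on $p,\mu,\phi$, and on $q$ or $\eta$.

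\subsection{Probabilistic lower bound}

\begin{lemma}\label{good}
We have $\PP(\Omega_N^c)\le4Ne^{-2\kappa^2N}+e^{-3N}\le C/\sqrt N$.
\end{lemma}

\begin{proof}
The first term comes from Hoeffding's inequality applied to the $2N$ row and column sums. For unit vectors $x,y$, the same inequality applied to $\sum_{i,j}(\theta_{ij}-p)x_iy_j$ gives $\PP(\langle x,By\rangle>2/\sqrt N)\le e^{-8N}$. The unit sphere has a $1/4$-net with at most $9^N$ points, and $\op B\le2\max\langle x,By\rangle$ with $x,y$ ranging over the net \cite[Sections 4.2 and 4.4]{V}. Hence $\PP(\op B>4/\sqrt N)\le81^Ne^{-8N}\le e^{-3N}$.
\end{proof}

\subsection{Matrix analysis in the subcritical case}
Assume $(H(q))$. On $\Omega_N$, the matrix $Q=(\Id-\Lambda A)^{-1}=\sum_{n\ge0}\Lambda^nA^n$ has nonnegative entries, and its row and column sums are at most $C$. In particular $\op Q\le C$. Set
\[
L=\frac1{1-\Lambda p},\qquad\ell=Q\one_N,\qquad c=Q^\top\one_K .
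\]
The coordinates of $\ell$ and $c$ lie in $[0,C]$.

\begin{lemma}\label{matrix}
On $\Omega_N$ we have $|\bar\ell^n-L|\le C/\sqrt n$ for all $n\le N$. Moreover,
\[
\Es\Big|\frac N{K^2}\sum_{j=1}^N\ell_jc_j^2-\frac{N-K}K\bar\ell^K-L^3\Big|\le\frac C{\sqrt K}.
\]
\end{lemma}

\begin{proof}
By \eqref{AB}, $(\Id-\Lambda A)(\ell-L\one_N)=\Lambda LB\one_N$. Thus $|\ell-L\one_N|\le C$, and the first claim follows from the Cauchy--Schwarz inequality.

We compare $c$ with the deterministic vector $d=\one_K+\frac KN(L-1)\one_N$, which satisfies $\sum_jd_j=KL$ and $|d|^2\le CK$. Since $\Lambda pL=L-1$, \eqref{AB} shows that $r=c-d$ solves
\[
r=\Lambda B^\top d+\Lambda A^\top r .
\]
Hence $|r|\le C|B^\top d|\le C\sqrt{K/N}$, and so $|(A^\top r)_j|\le|r|/\sqrt N\le C\sqrt K/N$. By independence, $\E[(B^\top d)_j^2]\le|d|^2/N^2$. It follows that $\Es[r_j^2]\le CK/N^2$ for every $j$, and
\[
\frac N{K^2}\Es\sum_j\ell_j|c_j^2-d_j^2|\le\frac{CN}{K^2}\sum_j\Es\big[d_j|r_j|+r_j^2\big]\le\frac C{\sqrt K}.
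\]
Finally, expanding $d_j^2$ gives
\[
\frac N{K^2}\sum_j\ell_jd_j^2-\frac{N-K}K\bar\ell^K=(2L-1)\bar\ell^K+(L-1)^2\bar\ell^N .
\]
By the first claim, this is within $C/\sqrt K$ of $L^3$.
\end{proof}

\section{Some auxiliary processes}

Given $\theta$, the processes $M^j_t=Z^j_t-\int_0^t\lambda^j_sds$ are square integrable martingales. The $Z^j$ have no common jumps, so $[M^i,M^j]=\one_{\{i=j\}}Z^j$.

A \emph{test function} is a bounded measurable map $f:[0,\infty)\to\R^N$ with bounded support. Squares and inequalities are understood coordinatewise. Put
\begin{gather*}
Z(f)=\sum_j\int f_j\,dZ^j,\qquad M(f)=\sum_j\int f_j\,dM^j,\qquad Sf(s)=\int_0^\infty\phi(u)f(s+u)\,du,\\
\|f\|_1=\sum_j\int_0^\infty e^{\gamma s}|f_j(s)|\,ds,\qquad\|f\|_\infty=\sup_{j,s}e^{\gamma s}|f_j(s)| .
\end{gather*}
The operator $S$ also acts on scalar functions. We have $\|Sf\|_r\le\Lambda_\gamma\|f\|_r$ for $r\in\{1,\infty\}$, and $\Et[M(f)^2]=\Et[Z(f^2)]$. By \eqref{sys} and Fubini's theorem,
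\begin{equation}\label{step}
Z(f)=\mu\sum_j\int_0^\infty f_j+M(f)+Z(A^\top Sf).
\end{equation}
With $\phi^{*0}$ the Dirac mass at $0$, introduce the matrix of measures $R=\sum_{n\ge0}A^n\phi^{*n}$ and set
\[
Gf(s)=\sum_{n\ge0}(A^\top S)^nf(s)=\int R(du)^\top f(s+u),\qquad m(s)=\mu R([0,s])\one_N .
\]

\begin{lemma}\label{linear}
Let $f\ge0$ be a test function. On $\Omega_N$, $Gf$ is a nonnegative test function with $\|Gf\|_r\le C\|f\|_r$ for $r\in\{1,\infty\}$, and
\begin{gather*}
Z(f)-\Et[Z(f)]=M(Gf),\qquad\Et[Z(f)]=\int_0^\infty\langle f(s),m(s)\rangle ds\le C\|f\|_1,\\
\Vt Z(f)\le C\|f\|_1\|f\|_\infty .
\end{gather*}
\end{lemma}

\begin{proof}
For both norms, the operator $A^\top S$ has norm at most $(p+\kappa)\Lambda_\gamma<1$. It preserves nonnegativity and the property of vanishing after a given time. This proves the claims about $g=Gf$.

Since $g-A^\top Sg=f$, applying \eqref{step} to $g$ gives $Z(f)=\mu\sum_j\int g_j+M(g)$. The first term is at most $\mu\|g\|_1$, and it equals $\int\langle f,m\rangle$ by Fubini's theorem. Lastly,
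\[
\Vt Z(f)=\Et[Z(g^2)]\le C\|g^2\|_1\le C\|g\|_1\|g\|_\infty .\qedhere
\]
\end{proof}

The next lemma is the only estimate on the processes that goes beyond second moments.

\begin{lemma}\label{ito}
Let $g_1,\dots,g_n$ be nonnegative test functions with $\sum_kg_k\le\sigma$ everywhere, for some constant $\sigma$. Then
\[
\Et\Big[\Big(\sum_k\big(M(g_k)^2-Z(g_k^2)\big)\Big)^2\Big]\le C\sigma^2\sum_k\Et[Z(g_k)^2].
\]
\end{lemma}

\begin{proof}
Let $X^k_s=M(g_k\one_{[0,s]})$ and $X^k_*=\sup_s|X^k_s|$. The total quadratic variation of $X^k$ is $Z(g_k^2)\le\sigma Z(g_k)$. The Burkholder--Davis--Gundy inequality therefore gives $\Et[(X^k_*)^4]\le C\sigma^2\Et[Z(g_k)^2]$. By It\^o's formula,
\[
\sum_k\big(M(g_k)^2-Z(g_k^2)\big)=2\sum_j\int H^j_s\,dM^j_s,\qquad H^j_s=\sum_kX^k_{s-}\,g_{k,j}(s).
\]
The Cauchy--Schwarz inequality gives $(H^j_s)^2\le\sigma\sum_k(X^k_*)^2g_{k,j}(s)$. So the second moment in the statement is at most
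\[
4\Et\sum_j\int(H^j_s)^2dZ^j_s\le4\sigma\sum_k\Et\big[(X^k_*)^2Z(g_k)\big].
\]
A second use of the Cauchy--Schwarz inequality ends the proof.
\end{proof}

\section{The first estimator in the subcritical case}

Assume $(H(q))$ with $q\ge1$. We first bound the tail of $R$. The measure $\Lambda^{-n}\phi^{*n}$ is the law of a sum of $n$ i.i.d.\ variables with a finite $q$-th moment. By the inequalities of Markov and Minkowski, $\int_x^\infty\phi^{*n}\le Cn^q\Lambda^nx^{-q}$ for $x>0$. On $\Omega_N$ the row sums of $A^n$ are at most $(p+\kappa)^n$, and $R([0,\infty))=Q$. Therefore
\begin{equation}\label{tail}
0\le\mu\ell_i-m_i(x)=\mu\sum_jR_{ij}((x,\infty))\le C\min(1,x^{-q}).
\end{equation}

\begin{lemma}\label{first}
For $t\ge1$, we have $\Et[(\cE_t-\mu\bar\ell^K)^2]\le C\big((Kt)^{-1}+t^{-2q}\big)$.
\end{lemma}

\begin{proof}
We have $Kt\,\cE_t=Z(\one_{(t,2t]}\one_K)$. By Lemma \ref{linear} and \eqref{tail}, this variable has conditional variance at most $CKt$, and its conditional mean is within $CKt^{1-q}$ of $Kt\mu\bar\ell^K$.
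\end{proof}

\section{The spatial variance in both cases}

Let $I\subset(0,\infty)$ be a bounded interval of length $|I|>0$, and let $Y_i$ be the number of jumps of $Z^i$ in $I$. Set
\[
\cD_I=\frac NK\sum_{i=1}^K(Y_i-\bar Y^K)^2-N\bar Y^K,\qquad
h=\max\Big(\int_Ie^{\gamma s}ds,\ \sup_{s\in I}e^{\gamma s}\Big)\ge1 .
\]
Note that $\cV_t=\cD_{(t,2t]}/t^2$, and that $\cU_t=\cD_{(0,t]}/\bar Z_t^2$ when $\bar Z_t>0$.

\begin{theorem}\label{spatial}
Under either $(H(q))$ or $(A)$,
\[
\Es\Big|\cD_I-\frac{1-p}p\big(\bar Y^K-\mu|I|\big)^2\Big|\le C\,\frac{h^2+Nh}{\sqrt K}.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: two iterations of the equation.} Let $\psi=S\one_I$, and define vectors $Y',Y'',W,W'$ by
\[
Y'_j=\int\psi\,dZ^j,\quad Y''_j=\int S\psi\,dZ^j,\quad W_j=\int_IdM^j,\quad W'_j=\int\psi\,dM^j .
\]
Minkowski's inequality gives $\int e^{\gamma s}\psi(s)^2ds\le\Lambda_{\gamma/2}^2\int_Ie^{\gamma s}ds\le Ch$. Hence, by Lemma \ref{linear},
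\begin{equation}\label{mom}
\Et\big[Y_j^2+(Y'_j)^2+(Y''_j)^2\big]\le Ch^2,\qquad\Et\big[W_j^2+(W'_j)^2\big]\le Ch .
\end{equation}
Given $\theta$, the coordinates of $W$ are centered and uncorrelated, and so are those of $W'$. Apply \eqref{step} to $\one_Ie_i$ and to $\psi e_i$, and use \eqref{AB}. This gives
\begin{equation}\label{two}
Y=\big(\mu|I|+p\overline{Y'}^N\big)\one_N+W+BY',\qquad Y'=\xi\one_N+W'+BY'',
\end{equation}
where the scalar $\xi=\mu\int\psi+p\overline{Y''}^N$ satisfies $\Et[\xi^2]\le Ch^2$.

\smallskip
\emph{Step 2: the mean.} Averaging \eqref{two}, we find
\[
\bar Y^K-\mu|I|-p\xi=\overline{(W+BY')}^K+p\,\overline{(W'+BY'')}^N .
\]
On $\Omega_N$ we have $|\overline{Bx}^{\,n}|\le4|x|/\sqrt{nN}$. By \eqref{mom}, the right side thus has conditional second moment at most $Ch^2/K$. Factoring the difference of squares yields
\begin{equation}\label{mean}
\Et\big|(\bar Y^K-\mu|I|)^2-p^2\xi^2\big|\le Ch^2/\sqrt K .
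\end{equation}

\smallskip
\emph{Step 3: the variance.} Let $J$ be the orthogonal projection defined by $(Jx)_i=(x_i-\bar x^K)\one_{\{i\le K\}}$. Since $J\one_N=0$, \eqref{two} gives
\[
JY=JW+\xi V+J\rho,\qquad\text{where}\quad V=JB\one_N,\quad\rho=BW'+B^2Y''.
\]
The variable $\zeta=\frac NK|V|^2$ depends only on $\theta$. It is the empirical variance of the $K$ variables $N^{-1/2}\sum_j(\theta_{ij}-p)$, $i\le K$. These are i.i.d.\ and centered, with variance $p(1-p)$ and fourth moment at most $C$. Hence
\begin{equation}\label{zeta}
\E[\zeta]\le1,\qquad\E|\zeta-p(1-p)|\le C/\sqrt K .
\end{equation}
Put $H=h+h^2/N$. From \eqref{mom}, \eqref{zeta} and $\op B\le4/\sqrt N$, we get
\[
\Es|\rho|^2\le CH,\qquad\Es|JW+\xi V|^2\le CKH,\qquad\Es[\langle V,W\rangle^2]\le ChK/N .
\]
Now expand the square in $\frac KN\cD_I=|JY|^2-K\bar Y^K$:
\[
\frac KN(\cD_I-\xi^2\zeta)=\sum_{i\le K}(W_i^2-Y_i)-K(\bar W^K)^2+2\xi\langle V,W\rangle+2\langle\rho,JW+\xi V\rangle+|J\rho|^2 .
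\]
Under $\Es$, the absolute values of the five terms have expectations at most
\[
C\sqrt K\,h,\qquad Ch,\qquad Ch\sqrt{hK/N},\qquad C\sqrt K\,H,\qquad CH .
\]
The first bound is Lemma \ref{ito} with $g_i=\one_Ie_i$ and $\sigma=1$. The others follow from the estimates above and the Cauchy--Schwarz inequality. Since $h^{3/2}/\sqrt N\le H$, all five are at most $C\sqrt KH$. So $\Es|\cD_I-\xi^2\zeta|\le C(h^2+Nh)/\sqrt K$.

Conditioning on $\theta$ and using \eqref{zeta}, we also have $\Es[\xi^2|\zeta-p(1-p)|]\le Ch^2/\sqrt K$. Together with \eqref{mean}, this proves the theorem.
\end{proof}

\section{The third estimator in the subcritical case}\label{third}

In this section we assume $(H(q))$ with $q\ge3/2$, and
\begin{equation}\label{range}
K\le t^2,\qquad1\le\Delta\le t/4 .
\end{equation}
We shall see that \eqref{rate} is trivial outside this range.

\begin{theorem}\label{temporal}
We have
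\[
\Es\big|\cX_{\Delta,t}-\mu L^3\big|\le C\Big(\frac1{\sqrt K}+\frac NK\sqrt{\frac\Delta t}+\frac N{K\Delta^q}\Big).
\]
\end{theorem}

Fix $\delta\in\{\Delta,2\Delta\}$ and cut $I=(t,2t]$ into $n=t/\delta$ consecutive intervals $I_k$ of length $\delta$. Put
\[
y_k=Z(\one_{I_k}\one_K),\qquad g_k=G(\one_{I_k}\one_K),\qquad F=\sum_kg_k^2 .
\]
With $\bar y$ the average of the $y_k$, we have $\cZ_{\delta,t}=\frac N{tK^2}\sum_k(y_k-\bar y)^2$. The first lemma bounds the fluctuations of this sum, and the second computes its center.

\begin{lemma}\label{fluct}
We have $\Et\big|\sum_k(y_k-\bar y)^2-\Et[Z(F)]\big|\le CK\sqrt{t\delta}$.
\end{lemma}

\begin{proof}
By Lemma \ref{linear}, $\sum_kg_k\le C$ and $\|g_k\|_1\le CK\delta$. Thus $\|F\|_\infty\le C$ and $\|F\|_1\le CKt$. The same lemma and \eqref{tail} give
\[
y_k=K\delta\mu\bar\ell^K+U_k+b_k,\qquad U_k=M(g_k),\qquad|b_k|\le CK\delta t^{-q}.
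\]
Regard $U$ and $b$ as vectors of $\R^n$, with averages $\bar U$ and $\bar b$. Then
\[
|b|^2\le CK^2\delta t^{1-2q}\le CK\delta,\qquad\Et|U|^2=\Et[Z(F)]\le CKt,\qquad\Et[n\bar U^2]\le CK\delta .
\]
Here we used $K\le t^2\le t^{2q-1}$ in the first bound, and $\Vt Z(\one_I\one_K)\le CKt$ in the last. Since $\sum_k(y_k-\bar y)^2=|U+b|^2-n(\bar U+\bar b)^2$, we obtain
\[
\Et\Big|\sum_k(y_k-\bar y)^2-|U|^2\Big|\le CK\sqrt{t\delta}.
\]
Next, Lemma \ref{linear} gives $\Et[Z(g_k)^2]\le C(K\delta)^2$. By Lemma \ref{ito},
\[
\Et\big||U|^2-Z(F)\big|\le C\sqrt n\,K\delta=CK\sqrt{t\delta}.
\]
It remains to note that $\Vt Z(F)\le CKt\le CK^2t\delta$.
\end{proof}

Let $\nu_j=\sum_{i\le K}R_{ij}$. This is a measure on $[0,\infty)$ with mass $c_j\le C$, and $g_{k,j}(s)=\nu_j(I_k-s)$ for $s\ge0$. We have $\sum_jc_j=K\bar\ell^K$, and we may sum \eqref{tail} over $i\le K$. This gives
\begin{equation}\label{nu}
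\sum_jc_j\le CK,\qquad\sum_j\nu_j((x,\infty))\le CKx^{-q}.
\end{equation}

\begin{lemma}\label{center}
On $\Omega_N$,
\[
\Big|\Et[Z(F)]-\mu t\sum_j\ell_j\iint\Big(1-\frac{|u-v|}\delta\Big)_+\nu_j(du)\nu_j(dv)\Big|\le CK .
\]
\end{lemma}

\begin{proof}
Extend $m$ by $0$ on $(-\infty,0)$. By Lemma \ref{linear},
\[
\Et[Z(F)]=\sum_j\int_\R\sum_k\nu_j(I_k-s)^2\,m_j(s)\,ds .
\]
Fubini's theorem gives $\int_\R\nu_j(I_k-s)^2ds=\iint(\delta-|u-v|)_+\nu_j(du)\nu_j(dv)$. So replacing $m_j(s)$ by $\mu\ell_j$ produces exactly the sum in the statement. Since $\sum_k\nu_j(I_k-s)^2\le C\nu_j(I-s)$, the error is at most
\[
C\sum_j\int_I\int\big(\mu\ell_j-m_j(r-u)\big)\,\nu_j(du)\,dr .
\]
By \eqref{tail}, the integrand is at most $Ct^{-q}$ for $u\le t/2$, and it is always at most $C$. By \eqref{nu}, the error is thus at most $CKt^{1-q}\le CK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{temporal}]
Apply the two lemmas with $\delta=\Delta$ and $\delta=2\Delta$. We get
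\[
\Et\Big|\cW_{\Delta,t}-\frac{\mu N}{K^2}\sum_j\ell_j\iint w(u-v)\,\nu_j(du)\nu_j(dv)\Big|\le C\frac NK\sqrt{\frac\Delta t},
\]
where
\[
w(x)=2\Big(1-\frac{|x|}{2\Delta}\Big)_+-\Big(1-\frac{|x|}\Delta\Big)_+ .
\]
The window $w$ takes values in $[0,1]$ and equals $1$ on $[-\Delta,\Delta]$. Hence the double integral differs from $c_j^2$ by at most $2c_j\nu_j((\Delta,\infty))$. By \eqref{nu}, replacing it by $c_j^2$ costs at most $CN/(K\Delta^q)$ in total. Lemma \ref{first} gives
\[
\frac{N-K}K\,\Et|\cE_t-\mu\bar\ell^K|\le C\frac NK\sqrt{\frac\Delta t}.
\]
We conclude with Lemma \ref{matrix}.
\end{proof}

\begin{remark}
The sum defining $\cZ_{\Delta,t}$ starts at $t/\Delta+1$ in \cite{DF} and \cite[Section 9]{L}, but at $t/\Delta$ in \cite[Section 2.3]{L}. The theorem covers both conventions. Indeed, the extra term is $\frac N{tK^2}(y_0-\bar y)^2$, where $y_0$ is the observed count in $(t-\delta,t]\subset(t/2,t]$. Lemma \ref{linear} and \eqref{tail} give $\Et[(y_k-K\delta\mu\bar\ell^K)^2]\le CK\delta$ for $0\le k\le n$. So the extra term has conditional mean at most $CN\delta/(Kt)$.
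\end{remark}

\section{The final result in the subcritical case}

\begin{proof}[Proof of Theorem \ref{sub}]
Let $\varrho$ be the sum in parentheses in \eqref{rate}. We may assume $\varrho\le1/2$, as otherwise \eqref{rate} holds with $C=2$. Since $N\ge K$, this implies \eqref{range}. Put
\[
x_*=(u_*,v_*,w_*)=\Big(\mu L,\ \frac{1-p}p(\mu L-\mu)^2,\ \mu L^3\Big).
\]
Lemmas \ref{matrix} and \ref{first} give $\Es[(\cE_t-u_*)^2]\le C/K$. Theorem \ref{spatial} with $I=(t,2t]$ and $h=t$ gives
\[
\Es\Big|\cV_t-\frac{1-p}p(\cE_t-\mu)^2\Big|\le C\Big(\frac1{\sqrt K}+\frac N{t\sqrt K}\Big).
\]
Combining these with Theorem \ref{temporal}, we obtain $\Es|(\cE_t,\cV_t,\cX_{\Delta,t})-x_*|\le C\varrho$. The same bound holds with $\max(\cV_t,0)$, because $v_*\ge0$.

Since $w_*>u_*>0$ and $v_*\ge0$, the map $\Phi$ is smooth near $x_*$. Substitution shows that $\Phi(x_*)=(\mu,\Lambda,p)$. If $p<1$, then $v_*>0$ and $\Psi=\Phi$ near $x_*$. For any $p$, we have $\Psi=\Phi$ at the points near $x_*$ with $v\ge0$. In both situations of the theorem, an error of at least $\varepsilon$ therefore forces the argument of $\Psi$ to be at distance at least $\varepsilon/C$ from $x_*$. Markov's inequality and Lemma \ref{good} now give \eqref{rate}.

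For $q>3$ we have $\frac12t^{4/(q+1)}\le\Delta_t\le t^{4/(q+1)}$. Hence $\Delta_t/t\le t^{-(1-4/(q+1))}$ and $\Delta_t^{-q}\le Ct^{-1/2}$, and \eqref{rateL} follows.
\end{proof}

\section{Proof of the main theorem in the supercritical case}

Assume $(A)$. It suffices to treat $\eta<\alpha_0$, since the right side of \eqref{rateS} increases with $\eta$. We may also take $t\ge1$, since the bound is trivial for $t\le1$ when $C_\eta\ge e^{\alpha_0}$. Given Theorem \ref{spatial}, all we need is a lower bound on $\bar Z_t$.

\begin{lemma}\label{lower}
There is $c_0>0$, depending only on $p,\mu,\phi,\eta$, such that for all $t\ge1$ we have $\PP_\theta(\bar Z_t<c_0e^{\beta t})\le Ce^{4\eta t}/K$.
\end{lemma}

\begin{proof}
Since $(p-\kappa)\Lambda_\beta>1$, we can choose $0<\tau<T$ with $(p-\kappa)\int_\tau^Te^{-\beta u}\phi(u)du\ge1$. By its definition, $m$ solves $m(s)=\mu\one_N+\int_0^s\phi(u)Am(s-u)du$. So $\underline m=\min_jm_j$ satisfies $\underline m\ge\mu$, and
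\[
\underline m(s)\ge(p-\kappa)\int_\tau^T\phi(u)\,\underline m(s-u)\,du\qquad\text{for }s\ge T .
\]
The inequality $\underline m(s)\ge\mu e^{\beta(s-T)}$ holds on $[0,T]$. The last display extends it from $[0,T+k\tau]$ to $[0,T+(k+1)\tau]$, so it holds for all $s$. By Lemma \ref{linear}, for $t\ge1$ and a suitable $c_0$,
\[
\Et[\bar Z_t]\ge2c_0e^{\beta t},\qquad\Vt\bar Z_t\le Ce^{2\gamma t}/K .
\]
Since $\gamma-\beta=2\eta$, Chebyshev's inequality gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
On the event $\Gamma=\Omega_N\cap\{\bar Z_t\ge c_0e^{\beta t}\}$, we have $\mu t/\bar Z_t\le Cte^{-\beta t}\le C$. Hence, on $\Gamma$,
\[
\Big|\cU_t-\frac{1-p}p\Big|\le Ce^{-2\beta t}\Big|\cD_{(0,t]}-\frac{1-p}p(\bar Z_t-\mu t)^2\Big|+Cte^{-\beta t}.
\]
Apply Theorem \ref{spatial} with $I=(0,t]$, for which $h\le Ce^{\gamma t}$. This gives
\[
\E\Big[\one_\Gamma\Big|\cU_t-\frac{1-p}p\Big|\Big]
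\le C\,\frac{e^{4\eta t}+Ne^{(3\eta-\alpha_0)t}}{\sqrt K}+Ce^{(2\eta-\alpha_0)t}
\le Ce^{4\eta t}\Big(\frac1{\sqrt K}+\frac N{\sqrt Ke^{\alpha_0t}}\Big).
\]
Lemmas \ref{good} and \ref{lower} give $\PP(\Gamma^c)\le Ce^{4\eta t}/\sqrt K$.

The map $x\mapsto1/(1+x)$ is $1$-Lipschitz on $[0,\infty)$ and sends $(1-p)/p$ to $p$. If $p<1$, the event $|\cP_t-p|\ge\varepsilon$ thus implies $|\cU_t-\frac{1-p}p|\ge\min(\varepsilon,\frac{1-p}p)$. If $\cU_t$ is replaced by its positive part, that event implies $|\cU_t-\frac{1-p}p|\ge\varepsilon$ for any $p\in(0,1]$. In both cases Markov's inequality gives \eqref{rateS}.
\end{proof}

\section{The case $p=1$}\label{pone}

We finish by showing that the positive parts are needed when $p=1$.

\begin{prop}
Let $p=1$, and keep $\cV_t$ and $\cU_t$ unmodified. Under $(H(q))$ with $q>3$, no constants make \eqref{rateL} true, even if $CNe^{-C'K}$ with $C'>0$ is added to its right side. Under $(A)$, no constant makes \eqref{rateS} true when $\eta<\alpha_0/8$.
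\end{prop}

\begin{proof}
Take $K=N$ and $t\ge1$, and let $I$ be $(t,2t]$ or $(0,t]$. All intensities coincide, so the labels of the jumps are i.i.d., uniform, and independent of the jump times. Given the total number $n$ of jumps in $I$, the vector $Y$ is therefore multinomial with $N$ equiprobable cells. For $n>0$ we have $\cD_I=\bar Y^N(\chi^2-N)$, where $\chi^2=\sum_i(Y_i-\bar Y^N)^2/\bar Y^N$ is Pearson's statistic.

For equiprobable cells, $(\chi^2-N)/\sqrt{2N}$ converges in law to a standard Gaussian when $N\to\infty$ and $n/\sqrt N\to\infty$ \cite{RW}. Here $n$ dominates a Poisson variable of mean $\mu N$. Hence $\PP(\cD_I<0)\to1/2$ as $N\to\infty$, for any choice of $t=t_N\ge1$. On the event $\cD_I<0$ the estimator equals $0$, so its error is at least $1$.

Fix $\varepsilon=1/2$. The claimed bounds tend to $0$ if we take $t=N$ in the subcritical case and $t=\alpha_0^{-1}\log N$ in the supercritical case. This is a contradiction.
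\end{proof}

\end{document}
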